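\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Anomalous companions]{Anomalous companions of anisotropic stiffness tensors in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every dimension $n\geq3$ a generic stiffness tensor is determined by an arbitrarily small open piece of its slowness surface. The case $n=3$ was conjectured by de Hoop, Ilmavirta, Lassas and V\'arilly-Alvarado. More precisely, if the complex singularities of a positive definite three-dimensional medium are just sixteen conical acoustic axes, then it shares its slowness surface with another real tensor exactly when it has a mirror plane. We also show that a non-conformal linear image of a generic slowness surface is never a slowness surface. This removes the diffeomorphism gauge of geometric inverse problems for generic elastic media. As a further consequence, $22$ wave speeds in generic directions determine all $21$ moduli. The proofs combine the topology of the complex slowness surface with the index symmetries of the stiffness tensor.
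\end{abstract}

\maketitle

\section{Introduction}

We prove that the speeds of elastic waves determine all $21$ density-normalized moduli of a generic three-dimensional material, and that the same is true in every higher dimension. No polarizations are measured, and one wave mode in a small cone of directions suffices. In geometric terms, the question is whether the slowness surface determines the stiffness tensor.

De Hoop, Ilmavirta, Lassas and V\'arilly-Alvarado~\cite{dHILV} showed that the answer is generically yes in the plane. In three dimensions they found that generic orthorhombic and monoclinic tensors share their slowness surfaces with a few other tensors, and they conjectured that a generic tensor with no symmetry does not. Their uniqueness theorems for three-dimensional stiffness tensors are conditional on this conjecture.

We prove the conjecture and explain the role of symmetry. Call a tensor \emph{nodal} if its complex slowness surface has only the conical singularities that every medium is forced to have (Definition~\ref{def:nodal}). Generic tensors are nodal, and in three dimensions
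\begin{itemize}
\item[(1)] a positive definite nodal tensor with no mirror plane is the only real tensor with its slowness surface;
\item[(2)] a positive definite nodal tensor with a mirror plane never is.
\end{itemize}

Our first main result also allows an unknown linear change of coordinates. We write $E_\C$ for the space of complex stiffness tensors in dimension $n$, and $P_c$ and $\Sigma_c$ for the slowness polynomial and the slowness surface of $c$. These notions and the rotated tensor $O^*c$ are defined in Section~\ref{sec:elasticity}.

\begin{theorem}[Generic uniqueness]\label{thm:main}
Let $n\geq3$. There is a non-empty Zariski open set $\G\subset E_\C$ such that the following hold for all $c\in\G$ and all $c'\in E_\C$.
\begin{enumerate}
\item If $P_{c'}=P_c$, then $c'=c$.
\item Let $A\in GL(n,\C)$. Then $P_{c'}(\xi)=P_c(A\xi)$ for all $\xi$ if and only if
\[
A=tO\qquad\text{and}\qquad c'=t^2\,O^*c
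\]
for a scalar $t$ and an orthogonal matrix $O$.
\item If $c$ is positive definite, $c'$ is real, and $\Sigma_{c'}$ contains a non-empty relatively open subset of $\Sigma_c$, then $c'=c$.
\end{enumerate}
\end{theorem}

\begin{remark}
Only $c$ is assumed to be generic. The real points of $\G$ form an open and dense set of full measure. Part (1) with $n=3$ is the conjecture of~\cite{dHILV}. An injective morphism of complex varieties is birational onto its image, so the moduli of a generic medium are rational functions of the coefficients of its slowness polynomial.
\end{remark}

The proof has two steps. The first is topological. Suitably normalized polarization vectors are two-valued functions on the complex slowness surface, and they change sign around each conical point. For two media with the same surface the sign changes cancel. This forces the polarizations of the two media to differ by one constant orthogonal matrix. The second step decides which matrices are compatible with the index symmetries of elasticity. The standard facts of algebraic geometry that we need are stated in Appendix~\ref{app}.

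\subsection{Anisotropic elasticity}\label{sec:elasticity}

We normalize the density to be one and sum over repeated indices. A \emph{stiffness tensor} is an array with
\[
c_{ijkl}=c_{jikl}=c_{klij},\qquad 1\leq i,j,k,l\leq n.
\]
It is a symmetric bilinear form on the space $\Sym_n$ of symmetric $n\times n$ matrices. With $m=n(n+1)/2$, the space $E_\C$ thus has dimension $N=m(m+1)/2$. A tensor is \emph{positive definite} if it is real and this form is positive definite on real symmetric matrices.

Throughout the paper $n\geq3$. A property is \emph{generic} if it holds on a non-empty Zariski open set. A real or complex matrix $O$ is \emph{orthogonal} if $O^TO=I$.

The Christoffel matrix, its characteristic polynomial and the slowness polynomial are
\[
\Gamma_c(\xi)_{il}=c_{ijkl}\xi_j\xi_k,\qquad
\chi_c(\xi,\lambda)=\det(\lambda I-\Gamma_c(\xi)),\qquad
P_c(\xi)=\det(\Gamma_c(\xi)-I).
\]
The two polynomials determine each other, because $\chi_c(\xi,s^2)=(-1)^ns^{2n}P_c(\xi/s)$. The slowness surface of a real tensor is $\Sigma_c=\{\xi\in\R^n:P_c(\xi)=0\}$.

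Suppose that $c$ is positive definite. Then $\Sigma_c$ is the union of the continuous radial graphs $\theta\mapsto\lambda_j(\theta)^{-1/2}\theta$ over $\sphere^{n-1}$, where the $\lambda_j$ are the ordered eigenvalues of $\Gamma_c$. We call $U\subset\Sigma_c$ a \emph{patch} if $\{\xi/|\xi|:\xi\in U\}$ has an interior point in $\sphere^{n-1}$. Every non-empty relatively open subset of $\Sigma_c$ is a patch.

We will mostly describe $c$ by the biquadratic form
\begin{equation}\label{eq:B}
B_c(\xi,\eta)=\eta^T\Gamma_c(\xi)\eta=c(\xi\odot\eta,\xi\odot\eta),
\qquad \xi\odot\eta=\tfrac12(\xi\eta^T+\eta\xi^T).
\end{equation}
By Lemma~\ref{lem:B}, the map $c\mapsto B_c$ identifies stiffness tensors with the biquadratic forms that satisfy
\begin{equation}\label{eq:swap}
B(\xi,\eta)=B(\eta,\xi).
\end{equation}
The pullback $L^*c$ by an invertible matrix $L$ is given by $B_{L^*c}(\xi,\eta)=B_c(L\xi,L\eta)$. A \emph{symmetry} of a real tensor $c$ is a real orthogonal matrix $R$ with $R^*c=c$. The matrices $\pm I$ are always symmetries, and $c$ is \emph{triclinic} if there are no others. A \emph{mirror plane} is a plane whose reflection is a symmetry.

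\subsection{Acoustic axes and nodal tensors}

Let $\Pi\subset\C^n$ be a three-dimensional subspace. In the physical case $n=3$ it is the whole space. The set
\[
X=\{(\xi,\lambda)\in\Pi\times\C:\ \xi\neq0,\ \chi_c(\xi,\lambda)=0\}
\]
is invariant under the scalings $(\xi,\lambda)\mapsto(t\xi,t^2\lambda)$ with $t\neq0$. Orbits will always mean orbits of this action. A point of $X$ is \emph{singular} if the differential of $\chi_c|_{\Pi\times\C}$ vanishes there. A singular point is a \emph{node} if the Hessian has rank three, which is the largest rank the scaling allows.

\begin{definition}\label{def:nodal}
The tensor $c$ is \emph{nodal on $\Pi$} if all singular points of $X$ are nodes and they form exactly
\[
\nu_n=4\binom{n+1}{3}
\]
orbits. It is \emph{nodal} if it is nodal on the span of a generic triple of vectors in $\C^n$.
\end{definition}

This condition depends only on $P_c$, so it can be checked from the data. By Lemma~\ref{lem:count}, the $\nu_n$ orbits are the complex \emph{acoustic axes}, where an eigenspace of $\Gamma_c$ is two-dimensional. For $n=3$ there are $\nu_3=16$ of them.

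\subsection{Anomalous companions}

An \emph{anomalous companion} of $c$ is a tensor $c'\neq c$ with $P_{c'}=P_c$. One way to look for a companion is to conjugate the Christoffel matrix by a constant orthogonal matrix. This preserves the wave speeds, but it usually destroys~\eqref{eq:swap}.

\begin{definition}
A \emph{twist} of $c$ is a matrix $L\in GL(n,\C)$ such that
\begin{equation}\label{eq:twist}
B_c(L\xi,\eta)=B_c(\xi,L\eta)\qquad\text{for all }\xi,\eta\in\C^n.
\end{equation}
Equivalently, $\Gamma_c(L\xi)=L^T\Gamma_c(\xi)L$ for all $\xi$.
\end{definition}

Non-zero scalar matrices are twists. The form $B_c(\xi,O\eta)$ satisfies~\eqref{eq:swap} exactly when $O$ is a twist. Each orthogonal twist therefore defines a stiffness tensor $c^O$ with
\[
\Gamma_{c^O}=O^T\Gamma_cO\qquad\text{and}\qquad P_{c^O}=P_c.
\]

\subsection{Scope of the results}

We find all companions of every nodal tensor. We do not classify the companions of the remaining tensors, which include the isotropic and transversely isotropic ones. In particular, we do not know whether a triclinic positive definite tensor that is not nodal can have a companion. Companions are not required to be positive definite, and those that we construct need not be.

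The restriction $n\geq3$ is essential for the method. In the plane the complex slowness variety is a curve, generically of positive genus, and the topological step fails.

\subsection{Main results}

\subsubsection{Pointwise properties}

Theorem~\ref{thm:main} rests on three propositions.

\begin{proposition}[Nodal tensors]\label{prop:nodal}\leavevmode
\begin{enumerate}
\item A generic stiffness tensor is nodal. When $n=3$, so are a generic monoclinic and a generic orthorhombic tensor.
\item If $c$ is nodal, then $P_c$ is irreducible over $\C$.
\item Let $c$ be nodal and positive definite. If a polynomial $Q$ of degree at most $2n$ vanishes on a patch of $\Sigma_c$ and $Q(0)=P_c(0)$, then $Q=P_c$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Speeds determine polarizations]\label{prop:conj}
Let $c$ be nodal, and let $\Gamma'$ be a symmetric $n\times n$ matrix of quadratic forms on $\C^n$ with $\det(\lambda I-\Gamma'(\xi))=\chi_c(\xi,\lambda)$. Then $\Gamma'=O^T\Gamma_cO$ for a constant orthogonal matrix $O$. This matrix is unique up to sign, and it is real if $c$ and $\Gamma'$ are real.
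\end{proposition}

\begin{proposition}\label{prop:twists}
All twists of a generic stiffness tensor are scalar.
\end{proposition}

For positive definite tensors, genericity can be replaced by explicit conditions. This is our second main result. Let $V_c$ be the symmetric matrix with $\tr\Gamma_c(\xi)=\xi^TV_c\,\xi$.

\begin{theorem}[Classification of companions]\label{thm:class}
Let $c$ be positive definite and nodal.
\begin{enumerate}
\item The map $\pm O\mapsto c^O$ is a bijection from the orthogonal twists of $c$, taken up to sign, onto the set of tensors with slowness polynomial $P_c$.
\item The tensor $c$ has a real companion if and only if it has a symmetry $R\neq\pm I$ with $R^2=\pm I$. For $n=3$ this means that $c$ has a mirror plane.
\item If the eigenvalues of $V_c$ are distinct, then all companions of $c$ are real, and the number of tensors with slowness polynomial $P_c$ is half the number of symmetries of $c$.
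\item If $\pm I$ are the only matrices $L\in GL(n,\R)$ with $L^*c=c$, then the conclusion of Theorem~\ref{thm:main}(2) holds for all real $c'$ and $A$.
\end{enumerate}
\end{theorem}

In three dimensions, generic triclinic, monoclinic and orthorhombic tensors thus have exactly $0$, $1$ and $3$ companions. The count includes companions of every symmetry type and orientation.

\subsubsection{Kinematic inverse problems}

For a positive definite tensor, let $v_c(\xi)^2$ be the largest eigenvalue of $\Gamma_c(\xi)$, and set
\[
F_c(\theta)=\max\{\xi\cdot\theta: v_c(\xi)\leq1\}.
\]
For a unit vector $\theta$, these are the phase speed of the fastest wave ($qP$) and its travel time per unit length. We say that $c$ is \emph{$qP$-separated} if the largest eigenvalue is simple for every real $\xi\neq0$.

Let $\Omega\subset\R^n$ be a smooth bounded connected domain. A smooth $qP$-separated field $c$ on $\bar\Omega$ defines a fiberwise real analytic Finsler metric $F_{c(x)}$, see~\cite{dHILS}. Let $d_c$ be its distance function. The \emph{boundary distance data} is the set of functions
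\[
\mathcal D_c=\{d_c(x,\cdot)|_{\partial\Omega}:x\in\Omega\}.
\]
It records the arrival times from interior sources whose positions are unknown.

\begin{theorem}[Absence of gauge]\label{thm:fields}
Let $c_1$ and $c_2$ be smooth positive definite stiffness tensor fields on $\bar\Omega$, with $c_1(x)\in\G$ for a dense set of points $x$.
\begin{enumerate}
\item Let $\phi$ be a diffeomorphism of $\bar\Omega$ that fixes $\partial\Omega$ pointwise. If $D\phi(x)^T\Sigma_{c_2(\phi(x))}$ contains a patch of $\Sigma_{c_1(x)}$ for every $x\in\Omega$, then $\phi=\operatorname{id}$ and $c_1=c_2$.
\item If both fields are $qP$-separated and $\mathcal D_{c_1}=\mathcal D_{c_2}$, then $c_1=c_2$.
\end{enumerate}
\end{theorem}

The hypothesis on $c_1$ holds for a residual set of fields, since $c_1(x)\in\G$ is an open and dense condition for each fixed $x$. For a real analytic field it suffices that $c_1(x)\in\G$ at one point.

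\begin{theorem}[Finitely many measurements]\label{thm:finite}
Let $f$ stand for $v$ or $F$. Let $\G^+$ be the set of positive definite tensors in $\G$, assumed $qP$-separated in the case $f=F$.
\begin{enumerate}
\item Let $c\in\G^+$. For almost every choice of directions $\theta_1,\dots,\theta_{N+1}\in\sphere^{n-1}$, the numbers $f_c(\theta_j)$ determine $c$ among all positive definite tensors.
\item Almost every choice of $2N+1$ directions has this property for all $c\in\G^+$ at once.
\end{enumerate}
\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Propositions~\ref{prop:nodal} and~\ref{prop:twists}, there is a non-empty Zariski open set $\G$ of nodal tensors with only scalar twists. Let $c\in\G$.

Suppose that $P_{c'}(\xi)=P_c(A\xi)$. Proposition~\ref{prop:conj} applies to $\Gamma'(\xi)=\Gamma_{c'}(A^{-1}\xi)$ and gives an orthogonal matrix $O$ with
\[
B_{c'}(\xi,\eta)=B_c(A\xi,O\eta).
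\]
Both $B_{c'}$ and $B_c$ satisfy~\eqref{eq:swap}, so
\begin{equation}\label{eq:gauge}
B_c(A\xi,O\eta)=B_c(A\eta,O\xi)=B_c(O\xi,A\eta).
\end{equation}
This says that $AO^{-1}$ is a twist of $c$. Hence $A=tO$ and $B_{c'}(\xi,\eta)=t^2B_c(O\xi,O\eta)$. Conversely, these two identities give $\Gamma_{c'}(\xi)=O^T\Gamma_c(A\xi)O$. This proves (2).

If $A=I$, then $t^2=1$ and $O=\pm I$, which proves (1). In the situation of (3) we have $P_{c'}=P_c$ by Proposition~\ref{prop:nodal}(3), and (1) applies.
\end{proof}

\subsection{Structure of the paper}

Section~\ref{sec:nodal} characterizes nodal tensors by transversality and proves Proposition~\ref{prop:nodal}. Section~\ref{sec:conj} contains the topological argument for Proposition~\ref{prop:conj}. Twists are studied in Section~\ref{sec:twists}, where we prove Proposition~\ref{prop:twists} and Theorem~\ref{thm:class}. Theorems~\ref{thm:fields} and~\ref{thm:finite} are proved in Section~\ref{sec:kinematic}. We first discuss earlier work.

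\subsection{Slowness surfaces and determinantal representations}

When polarizations are measured together with speeds, the recovery of the moduli is a linear problem~\cite{Norris}. Media with equal speeds and different polarizations were described by Helbig and Schoenberg~\cite{HS} for transverse isotropy, and by Helbig and Carcione~\cite{HC} for lower symmetries. The sign changes in Example~\ref{ex} come from this literature.

The closest result to ours is~\cite{dHILV}. That paper proves generic irreducibility of $P_c$ for $n=2,3$ and generic uniqueness for $n=2$. It also finds the companions within the orthorhombic and monoclinic classes. Theorem~\ref{thm:main} supplies the hypothesis on which its Theorems A(2) and B depend in dimension three. The latter concerns a planet with two homogeneous layers. Singularities of slowness surfaces are studied in~\cite{IKK}, and the number $16$ of acoustic axes is classical, see e.g.~\cite{Holm}.

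Our questions are partly motivated by the work of Ilmavirta, Saksala and Schl\"uter~\cite{ISS} on elliptically anisotropic planar media. They split the ambiguity of travel time data into two pointwise questions: which tensors have a given slowness surface, and which changes of coordinates keep the surface in the elastic class. In their setting the Christoffel matrices of positive definite companions are conjugate by a reflection, and a large family of diffeomorphisms survives. We answer both questions for generic media when $n\geq3$. Constant conjugation turns out to account for all companions, and no non-trivial diffeomorphism survives.

Proposition~\ref{prop:conj} belongs to the theory of symmetric determinantal hypersurfaces. The principle that such a representation of a nodal surface is encoded in an even set of nodes is classical. We refer to Catanese~\cite{Catanese} and Beauville~\cite{Beauville}, and to~\cite{Piontkowski,KV} for more general singularities. We claim no novelty for this principle, and we give a direct proof of the version we need. What is new is its use for Christoffel matrices, together with the analysis of twists.

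Theorem~\ref{thm:fields}(2) builds on the theorem of de Hoop, Ilmavirta, Lassas and Saksala~\cite{dHILS}, which recovers the $qP$ metric up to a diffeomorphism. The dimension count behind Theorem~\ref{thm:finite} is standard in identifiability theory~\cite{Sontag}. The Dirichlet-to-Neumann map carries polarization information as well, and it determines generic moduli at the boundary~\cite{ISSW}.

\subsection*{AI disclosure and use of computational tools}

This paper was written by an AI system. No proof relies on computer algebra.

\section{Characterization and properties of nodal stiffness tensors}\label{sec:nodal}

The aim of this section is Proposition~\ref{prop:nodal}. Christoffel matrices form a small subspace of all symmetric matrices of quadratic forms, of dimension $21$ out of $36$ when $n=3$. The first lemma shows that the subspace is still large enough for transversality arguments.

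\begin{lemma}\label{lem:B}
The map $c\mapsto B_c$ is a linear bijection from $E_\C$ onto the space of biquadratic forms satisfying~\eqref{eq:swap}, and real tensors correspond to real forms. For each $\xi_0\in\C^n\setminus\{0\}$, the map $c\mapsto\Gamma_c(\xi_0)$ is onto $\Sym_n$.
\end{lemma}

\begin{proof}
Formula~\eqref{eq:B} shows that $B_c$ satisfies~\eqref{eq:swap}. If $B_c=0$, then $c_{ijkl}=-c_{ikjl}$. An array that is symmetric in $(i,j)$ and antisymmetric in $(j,k)$ vanishes, so the map is injective. The forms satisfying~\eqref{eq:swap} are the functions $\beta(\xi\xi^T,\eta\eta^T)$ with $\beta$ a symmetric bilinear form on $\Sym_n$. Their space has dimension $N$, so the map is bijective. The same argument works over $\R$.

Let $Q$ be a quadratic form, and let $\ell$ be a linear form with $\ell(\xi_0)=1$. Then
\[
B(\xi,\eta)=\ell(\xi)^2Q(\eta)+Q(\xi)\ell(\eta)^2-Q(\xi_0)\ell(\xi)^2\ell(\eta)^2
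\]
satisfies~\eqref{eq:swap}, and $B(\xi_0,\cdot)=Q$.
\end{proof}

\subsection{Nodes and acoustic axes}\label{sec:nodes}

In this subsection $\Gamma$ is any symmetric $n\times n$ matrix of quadratic forms on $\Pi=\C^3$. We put
\[
M(\xi,\lambda)=\lambda I-\Gamma(\xi),\qquad \chi=\det M,
\]
and we define the set $X$ and the word nodal as before. Since $\chi(0,\lambda)=\lambda^n$, the zero set of $\chi$ in $\C^4$ is $\bar X=X\cup\{0\}$. Let $D_k\subset\Sym_n$ be the set of matrices of corank $k$.

Suppose that $M$ has a kernel $K$ of dimension $k$ at a point of $X$. The form $M$ is non-degenerate on any complement of $K$. Block elimination therefore gives a holomorphic invertible matrix $C$ near the point, with
\begin{equation}\label{eq:schur}
C^TMC=\begin{pmatrix}S&0\\0&M_1\end{pmatrix}.
\end{equation}
Here $M_1$ is invertible and $S$ is a symmetric $k\times k$ matrix. At the point itself, $S=0$ and $dS$ is the restriction of $dM$ to $K\times K$. By~\ref{A:strata}, the map $M$ is transverse to $D_k$ there exactly when $dS$ maps onto $\Sym_k$.

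\begin{lemma}\label{lem:local}
Let $M$ have corank $k$ at a point of $X$.
\begin{enumerate}
\item If $k=1$, the point is non-singular if and only if $M$ is transverse to $D_1$ there.
\item If $k=2$, the point is singular. It is a node if and only if $M$ is transverse to $D_2$ there.
\item If $k\geq3$, the point is singular but not a node, and $M$ is not transverse to $D_k$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:schur}, the function $\chi$ is a non-vanishing multiple of $\det S$. This gives (1). If $k=2$, the Hessian of $\chi$ is a non-zero multiple of the pullback by $dS$ of the quadratic form $\det$ on $\Sym_2\cong\C^3$. This form is non-degenerate, so the pullback has rank three exactly when $dS$ is onto. If $k\geq3$, then $\chi$ vanishes to third order, and $\dim\Sym_k\geq6>4$.
\end{proof}

A node can also have corank one. The next lemma excludes such nodes by counting.

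\begin{lemma}\label{lem:count}
If all singular points of $X$ are nodes, then $M$ has corank two on exactly $\nu_n$ orbits. Consequently, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is nodal.
\item Every singular point of $X$ is a node at which $M$ has corank two.
\item On the set $\xi\neq0$, the map $M$ is transverse to every $D_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a node the singular set is a single curve, namely the orbit of the node. The singular set is algebraic, so it consists of finitely many orbits. Replacing $\Gamma$ by $\Gamma+QI$ for a quadratic form $Q$ only shifts $\lambda$ by $Q(\xi)$. We may thus assume that $\lambda\neq0$ at all singular points.

By Lemma~\ref{lem:local}, the corank is at most $2<n$ on $X$. Hence
\[
\PP^3\to\PP(\Sym_n),\qquad[\xi:s]\mapsto[M(\xi,s^2)],
\]
is a morphism given by quadratic forms. It meets the closure of $D_2$ only in $D_2$, and it does so transversally. That closure has codimension three and degree $\binom{n+1}{3}$ by~\ref{A:strata}. By B\'ezout's theorem, its preimage has $2^3\binom{n+1}{3}$ points. Each orbit of corank two gives the two points $[\xi:\pm\sqrt\lambda]$, so there are $\nu_n$ such orbits.

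This proves the first claim and the equivalence of (1) and (2). The equivalence of (2) and (3) is Lemma~\ref{lem:local}.
\end{proof}

\begin{lemma}\label{lem:irred}
If $\Gamma$ is nodal, then the polynomials $\chi(\xi,\lambda)$ and $\chi(\xi,s^2)$ are irreducible.
\end{lemma}

\begin{proof}
The set $\{\chi=d\chi=0\}\subset\C^4$ has dimension one. Give $\xi$ weight one and $\lambda$ weight two. Non-constant factors of $\chi$ are weighted homogeneous, so they vanish at the origin. If $\chi=\chi_1\chi_2$ with two such factors, then $\{\chi_1=\chi_2=0\}$ has dimension at least two, and $d\chi$ vanishes on it. Hence $\chi$ is irreducible.

Let $H(\xi,s)$ be an irreducible factor of $\chi(\xi,s^2)$. If $H$ is even in $s$, it comes from a factor of $\chi$, so it is a constant multiple of $\chi(\xi,s^2)$. It cannot be odd in $s$, since $\lambda$ does not divide $\chi$.

In the remaining case $H(\xi,s)H(\xi,-s)$ is an even factor of $\chi(\xi,s^2)$, and so is a constant multiple of it. Write $H=H_0(\xi,s^2)+sH_1(\xi,s^2)$. Then $\chi$ is a constant multiple of $H_0^2-\lambda H_1^2$. The polynomials $H_0$ and $H_1$ have weights $n$ and $n-1$, so they vanish at the origin. Their common zero set has dimension at least two, and $\chi=d\chi=0$ on it. This is again impossible.
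\end{proof}

\subsection{Genericity}

\begin{proof}[Proof of Proposition~\ref{prop:nodal}(1)]
Let $J$ range over the injective linear maps $\C^3\to\C^n$. By Lemma~\ref{lem:B}, the map
\[
(c,J,z,\lambda)\mapsto\lambda I-\Gamma_c(Jz)\in\Sym_n
\]
is a submersion on the set $z\neq0$. By~\ref{A:transv} and Lemma~\ref{lem:count}, the tensor $c$ is nodal on the image of $J$ for all $(c,J)$ in a non-empty Zariski open set. The projection of this set to $E_\C$ is Zariski open, and it consists of nodal tensors.

Now let $n=3$. Transversality fails at $(\xi,\lambda)$ exactly when there is a non-zero $Y\in\Sym_3$ with $MY=0$ and $\tr(Y\,dM)=0$. These equations are homogeneous in $Y$ and weighted homogeneous in $(\xi,\lambda)$. They have no solutions with $\xi=0$ and $\lambda\neq0$. By projective elimination, the nodal tensors therefore form a Zariski open set. The space of monoclinic tensors with a given mirror plane contains a space of orthorhombic tensors. It remains to find one nodal orthorhombic tensor.

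In the orthorhombic case
\begin{equation}\label{eq:ortho}
\Gamma_{ii}=a_{i1}\xi_1^2+a_{i2}\xi_2^2+a_{i3}\xi_3^2,\qquad
\Gamma_{ij}=b_{ij}\xi_i\xi_j\quad(i\neq j),
\end{equation}
without summation, where $a_{ij}=a_{ji}$ and $b_{ij}=b_{ji}$ are free parameters. We check transversality for generic parameters in three cases.

On the set $\xi_1\xi_2\xi_3\neq0$, the map from the parameters to $\Gamma(\xi)$ is onto $\Sym_3$, and~\ref{A:transv} applies.

On the set where $\xi_3=0$ and $\xi_1\xi_2\neq0$, we normalize $\xi_1=1$. There $M$ is block diagonal, with a $2\times2$ block $M_0$ and a scalar block $M_{33}$. The parameters $a_{11},a_{22},b_{12},a_{13}$ move the four entries independently. We apply~\ref{A:transv} in the two variables $(\xi_2,\lambda)$. For generic parameters, $M_0$ never vanishes, and the curves $\det M_0=0$ and $M_{33}=0$ are non-singular and meet transversally.

Away from the finitely many intersection points, $X$ is then non-singular. At an intersection point, the kernel $K$ is spanned by a vector $(w_1,w_2,0)$ and by $e_3$. The derivatives of $M|_{K\times K}$ in $\xi_2$ and $\lambda$ span the diagonal matrices. The derivative in $\xi_3$ has the off-diagonal entry
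\[
-(b_{13}w_1\xi_1+b_{23}w_2\xi_2).
\]
The intersection points and the vectors $w$ do not depend on $(b_{13},b_{23})$. This entry is therefore non-zero for generic parameters. The other two coordinate planes are handled in the same way.

On a coordinate axis, $\Gamma(e_j)=\diag(a_{1j},a_{2j},a_{3j})$ generically has distinct eigenvalues. Then $\partial_\lambda\chi\neq0$ at the points of $X$ above the axis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nodal}(2) and (3)]
The polynomial $\chi_c(\xi,s^2)$ is monic in $s$, so a factorization would restrict to a factorization on every subspace $\Pi$. By Lemma~\ref{lem:irred} it is irreducible, and so is its dehomogenization $\pm P_c$.

For (3), suppose that $P_c$ does not divide $Q$. Then the set $\{P_c=Q=0\}$ has complex dimension at most $n-2$. Its real points have real dimension at most $n-2$, so they cannot contain a patch. Hence $P_c$ divides $Q$. Positive definiteness gives $\deg P_c=2n$, and $Q(0)=P_c(0)\neq0$. Thus $Q=P_c$.
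\end{proof}

\section{Recovery of the Christoffel matrix from its eigenvalues}\label{sec:conj}

This section proves Proposition~\ref{prop:conj}. We will use the following form of Schur's lemma. If the characteristic polynomial of a family $\Gamma(\xi)$ is irreducible, then no proper non-zero subspace is invariant under all $\Gamma(\xi)$, because such a subspace would give a factor. A constant matrix commuting with all $\Gamma(\xi)$ has invariant eigenspaces, and so it is scalar.

\subsection{The sign of the polarization}

We return to the setting of Section~\ref{sec:nodes} and assume that $\Gamma$ is nodal. Let $X_\reg$ be the set of non-singular points of $X$. On this set $M$ has corank one, so its adjugate is symmetric of rank one. We can therefore write
\begin{equation}\label{eq:q}
\adj M=qq^T,\qquad Mq=0.
\end{equation}
The vector $q\neq0$ is unique up to sign, and it can be chosen locally holomorphic. It is a polarization vector with a particular normalization. The two choices of sign form a double covering of $X_\reg$.

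\begin{lemma}\label{lem:sign}
Each singular point of $X$ has arbitrarily small neighborhoods $U\subset X$ such that $U\cap X_\reg$ is connected with fundamental group $\mathbb Z/2$, and $q$ changes sign along the non-trivial loop.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, we have~\eqref{eq:schur} with $k=2$ and with $dS$ onto. Thus $S_{11},S_{12},S_{22}$ and a fourth function $w$ are local coordinates on $\C^4$. In these coordinates $X=\{S_{11}S_{22}=S_{12}^2\}$. The substitution
\[
(S_{11},S_{12},S_{22})=(s^2,st,t^2)
\]
identifies a neighborhood $U$ with $(\mathbb B/\pm)\times\mathbb D$. Here $\mathbb B\subset\C^2$ is a small ball, and $\mathbb D$ is a disc in the variable $w$. The singular points are those with $(s,t)=0$. Since $\mathbb B\setminus\{0\}$ is simply connected, $U\cap X_\reg$ has fundamental group $\mathbb Z/2$. A generator is the image of a path from $(s,t)$ to $(-s,-t)$.

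On $X$ we have $\adj S=(t,-s)^T(t,-s)$, and~\eqref{eq:schur} gives
\[
\adj M=\frac{\det M_1}{(\det C)^2}\;C\begin{pmatrix}\adj S&0\\0&0\end{pmatrix}C^T.
\]
The scalar factor has a holomorphic square root $u$ near the point. Hence
\[
q=\pm u\,C\,(t,-s,0,\dots,0)^T.
\]
Both $u$ and $C$ are single-valued on $U$, so $q$ changes sign along the generator.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\Gamma$ and $\Gamma'$ be symmetric $n\times n$ matrices of quadratic forms on $\C^3$ with the same characteristic polynomial $\chi$. If $\Gamma$ is nodal, then $\Gamma'=O^T\Gamma O$ for a constant orthogonal matrix $O$.
\end{lemma}

\begin{proof}
Being nodal is a property of $\chi$, so $\Gamma'$ is nodal too. Define $M'$ and $q'$ from $\Gamma'$ as above.

\textbf{Step (1): The product of the polarizations is single-valued.}
The two matrices $\pm q'q^T$ form a double covering of $X_\reg$. Let $U$ be a neighborhood of a singular point, as given by Lemma~\ref{lem:sign} for $\Gamma$. The same lemma for $\Gamma'$ gives a loop in $U\cap X_\reg$ along which $q'$ changes sign. This loop must be the generator of the fundamental group. Both $q$ and $q'$ change sign along it, so $q'q^T$ does not.

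The covering is thus trivial over $U\cap X_\reg$. These sets are connected, and the sets $U$ form a neighborhood basis. Hence the covering extends to a double covering of $X$, whose fiber over a singular point consists of the two germs of sections.

The scalings with $t>0$ identify $X$ with the product of $\R_+$ and the intersection of $\bar X$ with a small sphere. By~\ref{A:milnor}, the space $X$ is simply connected. The covering therefore has a global section. We obtain a holomorphic matrix function $T=q'q^T$ on $X_\reg$ with
\begin{equation}\label{eq:T}
T\neq0,\qquad M'T=0,\qquad TM=0.
\end{equation}

\textbf{Step (2): The product is a polynomial.}
The entries of $\adj M$ and $\adj M'$ have weight $2n-2$. By~\eqref{eq:q},
\[
T(t\xi,t^2\lambda)=\pm t^{2n-2}T(\xi,\lambda),
\]
and the sign is $+$ by continuity in $t\in\C\setminus\{0\}$. The singular set has codimension two in $\bar X$. By~\ref{A:normal}, near the origin $T$ is the restriction of a holomorphic matrix function $\tilde T$ on an open set of $\C^4$.

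The average of $t^{2-2n}\tilde T(t\xi,t^2\lambda)$ over $|t|=1$ is the part of weight $2n-2$ in the Taylor series of $\tilde T$. It agrees with $T$ on $X_\reg$ near the origin, and by scaling on all of $X_\reg$. We may thus regard $T$ as a polynomial
\[
T=Y\lambda^{n-1}+T_1(\xi)\lambda^{n-2}+\dots+T_{n-1}(\xi),
\]
where $T_j$ has degree $2j$ and $Y$ is a constant matrix.

\textbf{Step (3): The leading coefficient conjugates the two matrices.}
By~\eqref{eq:T} and Lemma~\ref{lem:irred}, the entries of $M'T$ and $TM$ are divisible by $\chi$. They have the same weight $2n$ as $\chi$. Comparing the coefficients of $\lambda^n$ gives
\[
M'T=\chi Y=TM.
\]
In particular $Y\neq0$. We now have $\chi M'Y=M'TM=\chi YM$, that is,
\[
\Gamma'(\xi)Y=Y\Gamma(\xi)\qquad\text{for all }\xi.
\]
The kernel of $Y$ is invariant under every $\Gamma(\xi)$, so $Y$ is invertible. Transposing gives $Y^T\Gamma'=\Gamma Y^T$. Hence $Y^TY$ commutes with every $\Gamma(\xi)$, and it is scalar. After rescaling, $Y$ is orthogonal, and we take $O=Y^T$.
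\end{proof}

\subsection{Passing from three variables to all}

\begin{proof}[Proof of Proposition~\ref{prop:conj}]
For $n=3$, the existence of $O$ is Lemma~\ref{lem:three}. Let $n\geq4$, and let $c$ be nodal on $\Pi$. The space of orbits in $X$ is an irreducible surface that maps onto $\PP(\Pi)$. By~\ref{A:bertini}, the preimage of a generic line is irreducible. The discriminant of $\chi_c$ in $\lambda$ does not vanish identically on a generic line. So $\chi_c$ restricts to an irreducible polynomial over some two-dimensional subspace.

If $\xi_1,\xi_2$ is a basis of that subspace, then only scalars commute with
\begin{equation}\label{eq:threematrices}
\Gamma_c(\xi_1),\qquad\Gamma_c(\xi_2),\qquad\Gamma_c(\xi_1+\xi_2).
\end{equation}
This is a maximal rank condition on a linear system, so it holds for generic $(\xi_1,\xi_2)\in(\C^n)^2$. We can therefore fix such a pair for which, in addition, $c$ is nodal on the span of $\xi_1,\xi_2,\xi$ for generic $\xi$.

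For each such $\xi$, Lemma~\ref{lem:three} gives an orthogonal $O_\xi$ with $\Gamma'=O_\xi^T\Gamma_cO_\xi$ on the span. For two choices $\xi$ and $\tilde\xi$, the matrix $O_\xi O_{\tilde\xi}^T$ commutes with~\eqref{eq:threematrices}, so it is $\pm I$. Thus one matrix $O$ satisfies $\Gamma'(\xi)=O^T\Gamma_c(\xi)O$ for generic $\xi$, and by continuity for all $\xi$.

Finally, let $n\geq3$. By Schur's lemma, the solutions $Z$ of the linear system $\Gamma_cZ=Z\Gamma'$ are the multiples of $O$. This gives uniqueness up to sign. If the system is real, it has a non-zero real solution $Z=zO$. Then $Z^TZ=z^2I$ is positive definite, so $z$ and $O$ are real.
\end{proof}

\section{Characterization of anomalous companions}\label{sec:twists}

By Proposition~\ref{prop:conj}, it only remains to understand twists. We do this first for generic complex tensors, and then for all positive definite tensors.

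\subsection{Twists of generic tensors}

\begin{proof}[Proof of Proposition~\ref{prop:twists}]
Fix a non-scalar $L\in GL(n,\C)$, and let $E_L\subset E_\C$ be the subspace of tensors that have $L$ as a twist. We bound its codimension from below.

Let $R$ be the invertible operator $W\mapsto LWL^T$ on the $m$-dimensional space $\Sym_n$. Write $B_c(\xi,\eta)=\beta(\xi\xi^T,\eta\eta^T)$ as in Lemma~\ref{lem:B}. In any basis of $\Sym_n$, equation~\eqref{eq:twist} becomes $R^T\beta=\beta R$ for the symmetric matrix $\beta$.

Choose a basis in which $R$ has Jordan blocks of sizes $k_a$. The equation decouples into equations for the blocks $\beta_{ab}$. The solution space for $\beta_{ab}$ has dimension $z_{ab}=\min(k_a,k_b)$ if the two eigenvalues agree, and $z_{ab}=0$ otherwise. Put $z=\sum_{a,b}z_{ab}$, and note that $\sum_az_{aa}=m$. A symmetric solution is determined by its blocks with $a\leq b$. Hence $\dim E_L\leq(z+m)/2$, and
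\begin{equation}\label{eq:codim}
\operatorname{codim}E_L\geq\tfrac12(m^2-z).
\end{equation}
Let $d_{\mu,j}$ be the number of blocks with eigenvalue $\mu$ and size at least $j$. Then
\[
z=\sum_{\mu,j}d_{\mu,j}^2,\qquad m=\sum_{\mu,j}d_{\mu,j},\qquad d_{\mu,j}\leq\dim\ker(R-\mu).
\]

Since $L$ is not scalar, there is a vector $v$ with $Lv\notin\C v$. Suppose that $w\neq0$ and $Lv\odot Lw=\mu\,v\odot w$. Unique factorization of quadratic forms gives $w\in\C Lv$. So $R-\mu$ has rank at least $n-1$ on the $n$-dimensional space $v\odot\C^n$, and every $d_{\mu,j}$ is at most $m-n+1$. As $m-n+1\geq m/2$, convexity gives $z\leq(m-n+1)^2+(n-1)^2$. Now~\eqref{eq:codim} and $n\geq3$ yield
\[
\operatorname{codim}E_L\geq(n-1)(m-n+1)=(n-1)\left(\binom n2+1\right)\geq n^2-1.
\]

The space $E_L$ depends only on the class of $L$ in $PGL(n,\C)$, which has dimension $n^2-1$. On a dense Zariski open set of classes, $R$ has distinct eigenvalues. There $z=m$, and the codimension is at least $\binom m2>n^2-1$. The remaining classes form a set of dimension at most $n^2-2$.

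In both cases, the pairs $(c,[L])$ with $c\in E_L$ and $L$ non-scalar form a constructible set of dimension less than $N$. Its projection lies in a proper algebraic subset of $E_\C$.
\end{proof}

\subsection{Twists of positive definite tensors}

\begin{lemma}\label{lem:positive}
Let $c$ be positive definite.
\begin{enumerate}
\item A matrix $R$ with $R^2=\pm I$ is a twist of $c$ if and only if $R^*c=c$.
\item If $L$ is a real twist with $|\det L|=1$, then $L^4=I$.
\item If moreover $L\neq\pm I$, then one of $L$ and $L^2$ is a matrix $R\neq\pm I$ with $R^2=\pm I$ and $R^*c=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), replace $\eta$ by $R\eta$ in~\eqref{eq:twist}, and use that $B_c$ is even in $\eta$.

For (2), the identity $\Gamma_c(L\xi)=L^T\Gamma_c(\xi)L$ shows that $L$ preserves $\det\Gamma_c$. This function is homogeneous and positive on $\R^n\setminus\{0\}$, so the powers $L^k$, $k\in\mathbb Z$, are bounded. Hence $L$ is diagonalizable over $\C$, with eigenvalues of modulus one.

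Let $Lw=\mu w$ with $w\neq0$. Then $L\bar w=\bar\mu\bar w$, and~\eqref{eq:twist} gives
\[
\mu^2B_c(w,\bar w)=\bar\mu^2B_c(w,\bar w).
\]
The matrix $w\odot\bar w$ is real, symmetric and non-zero. By~\eqref{eq:B} and positive definiteness, $B_c(w,\bar w)>0$. Thus $\mu^2=\bar\mu^2$, which means $\mu^4=1$.

For (3), note that $L^2$ is also a twist. Take $R=L$ if $L^2=\pm I$, take $R=L^2$ otherwise, and apply (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\textit{Proof of (1).} Let $P_{c'}=P_c$. By Proposition~\ref{prop:conj}, we have $B_{c'}(\xi,\eta)=B_c(\xi,O\eta)$ for an orthogonal matrix $O$ that is unique up to sign. Since $B_{c'}$ satisfies~\eqref{eq:swap}, this matrix is a twist, and $c'=c^O$.

\textit{Proof of (2).} If $c^O$ is a real companion, then $O\neq\pm I$, and $O$ is real by Proposition~\ref{prop:conj}. Lemma~\ref{lem:positive}(3) gives the required symmetry. Conversely, such a symmetry $R$ is a twist by Lemma~\ref{lem:positive}(1). The tensor $c^R$ is real, and it differs from $c$ by part (1). When $n=3$, no real matrix has square $-I$, and an orthogonal involution other than $\pm I$ is a reflection in a plane up to sign.

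\textit{Proof of (3).} Let $O$ be an orthogonal twist or a symmetry. In both cases $\Gamma_c(O\xi)$ is conjugate to $\Gamma_c(\xi)$. Taking traces gives $O^TV_cO=V_c$, so $O$ commutes with $V_c$. It is therefore diagonal in a real orthonormal eigenbasis of $V_c$, with entries $\pm1$. In particular $O$ is real and $O^2=I$. By Lemma~\ref{lem:positive}(1), the orthogonal twists are exactly the symmetries, and part (1) gives the count.

\textit{Proof of (4).} For real $c'$ and $A$, the matrix $O$ in~\eqref{eq:gauge} is real. So $AO^{-1}$ is a real twist. After normalizing its determinant, Lemma~\ref{lem:positive}(3) shows that it is scalar. The rest of the proof of Theorem~\ref{thm:main}(2) is unchanged.
\end{proof}

\begin{example}\label{ex}
In Voigt notation, the off-diagonal parameters in~\eqref{eq:ortho} are
\[
b_{12}=c_{12}+c_{66},\qquad b_{13}=c_{13}+c_{55},\qquad b_{23}=c_{23}+c_{44}.
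\]
The twist $R=\diag(1,1,-1)$ reverses the signs of $b_{13}$ and $b_{23}$. So $c^R$ is obtained from $c$ by
\[
c_{13}\mapsto-c_{13}-2c_{55},\qquad c_{23}\mapsto-c_{23}-2c_{44}.
\]
The other two mirror planes give two similar companions. By Proposition~\ref{prop:nodal}(1) and Theorem~\ref{thm:class}(3), a generic positive definite orthorhombic tensor has no further companions of any kind.
\end{example}

\section{Admissible diffeomorphisms and finite data}\label{sec:kinematic}

We end with the two applications to kinematic inverse problems.

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
\textit{Proof of (1).} Let $x\in\Omega$ be a point with $c_1(x)\in\G$, and put $A=D\phi(x)^T$. The polynomial $P_{c_2(\phi(x))}(A^{-1}\xi)$ vanishes on a patch of $\Sigma_{c_1(x)}$. By Proposition~\ref{prop:nodal}(3),
\begin{equation}\label{eq:pointwise}
P_{c_2(\phi(x))}(\xi)=P_{c_1(x)}(A\xi).
\end{equation}
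By Theorem~\ref{thm:main}(2), the matrix $A^TA$ is scalar. Such points $x$ are dense, so $\phi$ is conformal on $\bar\Omega$. As $n\geq3$, Liouville's theorem shows that $\phi$ is a M\"obius transformation.

At a boundary point, $D\phi$ is conformal, fixes the tangent space of $\partial\Omega$, and preserves the inward side. Hence $D\phi=I$ there. After an inversion that sends this point to infinity, $\phi$ becomes a translation. It has other fixed points, so $\phi=\operatorname{id}$. Now~\eqref{eq:pointwise} and Theorem~\ref{thm:main}(1) give $c_1=c_2$ on a dense set, and thus everywhere.

\textit{Proof of (2).} We use the following theorem of~\cite{dHILS}. If two smooth, fiberwise real analytic Finsler metrics on a compact connected manifold with smooth boundary have the same boundary distance data, then they are isometric by a diffeomorphism $\phi$ that is the identity on the boundary.

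The unit cosphere of $F_{c}$ is the $qP$ sheet $\{v_c=1\}$, which is a patch of $\Sigma_c$. The matrix $D\phi(x)^T$ maps the $qP$ sheet of $c_2(\phi(x))$ onto that of $c_1(x)$. So (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $c\in\G^+$, and let $c'\neq c$ be positive definite. We claim that
\[
Z(c,c')=\{\theta\in\sphere^{n-1}:f_c(\theta)=f_{c'}(\theta)\}
\]
has empty interior. By Proposition~\ref{prop:nodal}(3) and Theorem~\ref{thm:main}(1), the surface $\Sigma_{c'}$ contains no patch of $\Sigma_c$. For $f=v$, this is the claim.

Let $f=F$. The function $v_c^2=\max_{|\eta|=1}B_c(\cdot,\eta)$ is convex. So $K_c=\{v_c\leq1\}$ is a convex body, and $F_c$ is its support function. If $F_c=F_{c'}$ on a non-empty open cone, then $K_c$ and $K_{c'}$ have the same faces with outer normals in that cone. As $c$ is $qP$-separated, $\partial K_c$ is smooth, and its Gauss map is continuous and onto. These faces therefore form a non-empty open subset of $\partial K_c$ that lies in $\Sigma_{c'}$. This is a patch, so the claim holds in this case too.

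The function $(c,\theta)\mapsto f_c(\theta)$ is semialgebraic. Hence $Z(c,c')$ is a semialgebraic set of dimension at most $n-2$. For fixed $c$, the semialgebraic set
\[
\{(c',\theta_1,\dots,\theta_k):\ c'\neq c\text{ is positive definite},\ \theta_1,\dots,\theta_k\in Z(c,c')\}
\]
has dimension at most $N+k(n-2)$. For $k=N+1$ this is less than $k(n-1)$. Its projection to $(\sphere^{n-1})^k$ then has measure zero, which proves (1). If $c$ also varies in $\G^+$, the bound becomes $2N+k(n-2)$, and $k=2N+1$ suffices.
\end{proof}

\appendix

\section{Tools from algebraic geometry}\label{app}

The proofs use the following standard results. All varieties are complex.

\begin{enumerate}
\renewcommand{\theenumi}{(A\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\item\label{A:transv} \emph{Generic transversality.} Let $g\colon T\times Y\to Z$ be an algebraic submersion between smooth varieties, with $T$ irreducible. Let $Z_0\subset Z$ be a smooth locally closed subvariety. Then $g(t,\cdot)$ is transverse to $Z_0$ for generic $t$. This is generic smoothness~\cite[Corollary III.10.7]{Hartshorne} applied to $g^{-1}(Z_0)\to T$.

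\item\label{A:strata} \emph{Symmetric matrices of given corank.} The set $D_k\subset\Sym_n$ is smooth of codimension $k(k+1)/2$. Its tangent space at a matrix with kernel $K$ consists of the forms that vanish on $K\times K$. The closure of $D_2$ consists of the matrices of corank at least two, and its projectivization has degree $\binom{n+1}{3}$. See~\cite{HT}.

\item\label{A:normal} \emph{Extension across singularities.} Let $h$ be a polynomial such that $\{h=dh=0\}$ has codimension at least two in $\{h=0\}$. Then this hypersurface is normal. Every holomorphic function on its non-singular part is, near each point of the hypersurface, the restriction of a holomorphic function on the ambient space. See~\cite[Proposition II.8.23]{Hartshorne} and~\cite[Chapter 7]{GR}.

\item\label{A:milnor} \emph{Connectivity of links.} Let $h$ be a polynomial on $\C^{k+1}$ with $h(0)=0$, with arbitrary singularities. The intersection of $\{h=0\}$ with a small sphere about the origin is $(k-2)$-connected~\cite[Theorem 5.2]{Milnor}. For $k=3$ it is thus connected and simply connected.

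\item\label{A:bertini} \emph{Bertini's theorem.} If an irreducible variety maps dominantly to $\PP^2$, then the preimage of a generic line is irreducible~\cite[Th\'eor\`eme 6.3]{Jouanolou}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Beauville} A.~Beauville. Determinantal hypersurfaces. \emph{Michigan Math. J.} 48 (2000), 39--64.

\bibitem{Catanese} F.~Catanese. Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications. \emph{Invent. Math.} 63 (1981), 433--465.

\bibitem{dHILS} M.~V. de Hoop, J.~Ilmavirta, M.~Lassas and T.~Saksala. Determination of a compact Finsler manifold from its boundary distance map and an inverse problem in elasticity. \emph{Comm. Anal. Geom.} 31 (2023), 1693--1747.

\bibitem{dHILV} M.~V. de Hoop, J.~Ilmavirta, M.~Lassas and A.~V\'arilly-Alvarado. Reconstruction of anisotropic stiffness tensors from partial data around one polarization. arXiv:2307.03312.

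\bibitem{GR} H.~Grauert and R.~Remmert. \emph{Coherent Analytic Sheaves}. Springer, 1984.

\bibitem{HT} J.~Harris and L.~W. Tu. On symmetric and skew-symmetric determinantal varieties. \emph{Topology} 23 (1984), 71--84.

\bibitem{Hartshorne} R.~Hartshorne. \emph{Algebraic Geometry}. Springer, 1977.

\bibitem{HC} K.~Helbig and J.~M. Carcione. Anomalous polarization in anisotropic media. \emph{Eur. J. Mech. A Solids} 28 (2009), 704--711.

\bibitem{HS} K.~Helbig and M.~Schoenberg. Anomalous polarization of elastic waves in transversely isotropic media. \emph{J. Acoust. Soc. Amer.} 81 (1987), 1235--1245.

\bibitem{Holm} P.~Holm. Generic elastic media. \emph{Phys. Scr.} T44 (1992), 122--127.

\bibitem{IKK} J.~Ilmavirta, P.~Kirkkopelto and A.~Kykk\"anen. Horizontal and vertical regularity of elastic wave geometry. arXiv:2511.16466.

\bibitem{ISS} J.~Ilmavirta, T.~Saksala and H.~Schl\"uter. Travel time tomography for elliptically anisotropic elastic planar media. arXiv:2610.13747.

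\bibitem{ISSW} J.~Ilmavirta, M.~Salo, H.~Schl\"uter and D.~Windisch. Boundary determination from the anisotropic elastic Dirichlet-to-Neumann map. arXiv:2611.04856.

\bibitem{Jouanolou} J.-P. Jouanolou. \emph{Th\'eor\`emes de Bertini et applications}. Birkh\"auser, 1983.

\bibitem{KV} D.~Kerner and V.~Vinnikov. Determinantal representations of singular hypersurfaces in $\PP^n$. \emph{Adv. Math.} 231 (2012), 1619--1654.

\bibitem{Milnor} J.~Milnor. \emph{Singular Points of Complex Hypersurfaces}. Princeton University Press, 1968.

\bibitem{Norris} A.~N. Norris. On the acoustic determination of the elastic moduli of anisotropic solids and acoustic conditions for the existence of symmetry planes. \emph{Quart. J. Mech. Appl. Math.} 42 (1989), 413--426.

\bibitem{Piontkowski} J.~Piontkowski. Linear symmetric determinantal hypersurfaces. \emph{Michigan Math. J.} 54 (2006), 117--156.

\bibitem{Sontag} E.~D. Sontag. For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{J. Nonlinear Sci.} 12 (2002), 553--583.

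\end{thebibliography}

\end{document}
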